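\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{palatino,mathpazo}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\,\mathrm{d}v_g}

\begin{document}
\title[Bubbling solutions without mass concentration]
{A short construction of bubbling solutions without mass concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee, Lin and Yang proved that the mean field equation with two collapsing vortex points has bubbling solutions whose mass does not concentrate, provided the limit equation has a non-degenerate solution. We give a short proof of their theorem. An elementary identity replaces the equation by a system which stays regular when the bubble forms, and we solve this system by one application of the implicit function theorem in fixed Sobolev spaces. The proof needs no approximate solution, weighted norm, blow up analysis or finite-dimensional reduction.
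\end{abstract}

\maketitle

\section{Introduction}
Let $(M,g)$ be a compact Riemann surface of unit area, with Laplace--Beltrami operator $\Delta$. This paper concerns the mean field equation
\begin{equation}\label{mfd}
\Delta u+\rho\left(\frac{h_*e^{u}}{\int_Mh_*e^{u}\dv}-1\right)=4\pi\sum_{i=1}^n\alpha_i(\delta_{q_i}-1)\quad\textrm{on } M,
\end{equation}
where $\rho>0$, $0<h_*\in C^{2,\tau}(M)$ for some $\tau\in(0,1)$, $\alpha_i\in\mathbb{N}$, and the vortex points $q_i$ are distinct. It describes conformal metrics with conical singularities, as well as vortices in self-dual gauge theories. The measure $\rho h_*e^u/\int_Mh_*e^u\dv$ is called the mass distribution of $u$. As long as the vortex points do not move, blow up forces this measure to concentrate.

\medskip
\noindent{\bf Theorem A.} \cite{bm,ls,bt} {\em Fix the vortex points. If a sequence of solutions of \eqref{mfd} with mean zero blows up, then along a subsequence the mass distributions converge to a finite sum of Dirac measures.}
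\medskip

Lin and Tarantello \cite{lt} discovered that this can fail when vortex points collapse. Suppose that $\alpha_1=\alpha_2=1$, and that $q_1,q_2$ approach a point $0\in M\setminus\{q_3,\dots,q_n\}$. Define the Green's function by $-\Delta G(\cdot,y)=\delta_y-1$ and $\int_MG(\cdot,y)\dv=0$, and put
\[
q=(q_1,q_2),\qquad G_q=4\pi G(\cdot,q_1)+4\pi G(\cdot,q_2),\qquad h=h_*e^{-4\pi\sum_{i\ge3}\alpha_iG(\cdot,q_i)}.
\]
After $4\pi\sum_i\alpha_iG(\cdot,q_i)$ is added to the unknown, \eqref{mfd} becomes
\begin{equation}\label{main}
\Delta u+\rho\left(\frac{he^{u-G_q}}{\int_Mhe^{u-G_q}\dv}-1\right)=0,\qquad\int_Mu\dv=0.
\end{equation}
The only properties of $h$ that we shall use are
\begin{equation}\label{h}
h\in C^{2,\tau}(M),\qquad h\ge0,\qquad h(0)>0.
\end{equation}

\medskip
\noindent{\bf Theorem B.} \cite{lt,llty} {\em Let $\rho\notin8\pi\mathbb{N}$. If a sequence of solutions of \eqref{main} blows up as $q_1,q_2\to0$, then $\rho>8\pi$, and a subsequence converges in $C^2_{\mathrm{loc}}(M\setminus\{0\})$ to $w+8\pi G(\cdot,0)$, where $w\in C^2(M)$ solves}
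\begin{equation}\label{limit}
\Delta w+(\rho-8\pi)\left(\frac{he^{w}}{\int_Mhe^{w}\dv}-1\right)=0,\qquad\int_Mw\dv=0.
\end{equation}

\begin{definition}
We call a solution $w$ of \eqref{limit} non-degenerate if $\phi\equiv0$ is the only solution of
\begin{equation}\label{nondeg}
\Delta\phi+(\rho-8\pi)\frac{he^w}{\int_Mhe^w\dv}\left(\phi-\frac{\int_Mhe^w\phi\dv}{\int_Mhe^w\dv}\right)=0,\qquad\int_M\phi\dv=0.
\end{equation}
\end{definition}

The main theorem of Lee, Lin and Yang \cite{lly} is a converse of Theorem B. For $q_1=t\vec e$ and $q_2=-t\vec e$ in a local coordinate, it shows that every non-degenerate $w$ arises from a family of bubbling solutions as $t\to0$. Their uniqueness is studied by Lee and Lin \cite{ll}. We prove the existence theorem in the following form.

\begin{theorem}\label{thm}
Let $\rho>8\pi$, let $h$ satisfy \eqref{h}, and let $w$ be a non-degenerate solution of \eqref{limit}. Then \eqref{main} has a classical solution $u_q$ for every pair of distinct points $q_1,q_2$ sufficiently close to $0$. As $q_1,q_2\to0$,
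\begin{enumerate}
\item[(i)] $u_q\to w+8\pi G(\cdot,0)$ in $C^2_{\mathrm{loc}}(M\setminus\{0\})$;
\item[(ii)] $u_q$ blows up at $0$, that is, $u_q(\xi_q)\to+\infty$ for some points $\xi_q\to0$;
\item[(iii)] in the sense of measures,
\[
\frac{\rho he^{u_q-G_q}}{\int_Mhe^{u_q-G_q}\dv}\rightharpoonup8\pi\delta_0+(\rho-8\pi)\frac{he^w}{\int_Mhe^w\dv}.
\]
\end{enumerate}
\end{theorem}

This contains the theorem of \cite{lly}, and it does not require their hypothesis $\rho\notin8\pi\mathbb{N}$. The condition $\rho>8\pi$ is implicit in \cite{lly}. Indeed, (i) gives $0\le\rho-\Delta u_q\to(\rho-8\pi)he^w/\int_Mhe^w\dv$ away from $0$, so it cannot hold for $\rho<8\pi$.

The proof in \cite{lly}, the only earlier one that we know, is a finite-dimensional reduction in the tradition of \cite{cl,egp}. One builds an approximate solution on three scales, inverts the linearized operator modulo two translations in weighted spaces depending on $t$, and then solves a reduced equation. The inverse is bounded by $C|\ln t|$, and this estimate takes a long blow up argument, because the dilation of the bubble cannot be projected out.

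Our starting point is an explicit example. For $\e\in\C\setminus\{0\}$, Liouville's formula shows that
\[
u=-2\ln\left(|z|^2+|z^2+\e|^2\right)\quad\textrm{solves}\quad 4u_{z\bar z}+8|z^2-\e|^2e^u=0\quad\textrm{in }\C.
\]
As $\e\to0$, the two vortex points $\pm\sqrt\e$ collapse and $u$ bubbles without concentration. Yet $e^{-u/2}$ is the squared length of a holomorphic vector that depends smoothly on $\e$, and the bubble forms only because this vector acquires a zero. For general $g$ and $h$, we write $e^{-u/2}$ near $0$, up to a known factor, as the squared length of $(z-\xi,\e)$ in an unknown Hermitian metric on $\C^2$. We prescribe the curvature of this metric so that $u$ solves the equation. The curvature remains bounded as $\e\to0$, and it is a $C^1$ function of the unknowns with values in $L^p$ for $p<2$. Hence the implicit function theorem applies at $\e=0$.

The geometric ideas behind this are known. Lemma \ref{identity} below is a coordinate form of the classical curvature formula for a holomorphic line subbundle \cite[Chapter I]{kob}. For metrics of constant curvature, the description of cone points by line subbundles of rank two bundles is developed in \cite{lsx,fsx}. The example above is an instance of the bubbling surgery on branched projective structures, which attaches a sphere and creates two simple branch points; see \cite{cdf}. Replacing a bubble by a common zero of holomorphic sections is the idea of the Quot scheme compactification; see \cite{bdw}. We have not found these ideas applied to \eqref{main}. Our proof uses no result from these works or from \cite{llty,lly}. It relies only on the Sobolev embeddings, linear $L^p$ and Schauder theory \cite{gt}, and the implicit function theorem.

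Section \ref{sec_pre} fixes the notation, and section \ref{sec_local} contains the identity. We set up the regular system in section \ref{sec_system}, invert its linearization in section \ref{sec_invert}, and deduce Theorem \ref{thm} in section \ref{sec_proof}.

\section{Preliminaries}\label{sec_pre}
Choose a holomorphic coordinate $z$ centered at $0$, and write $B_r=\{|z|<r\}$, $\p=\p/\p z$, $\pb=\p/\p\bar z$. After a dilation, $z$ is defined and $h>0$ on a neighborhood of $\overline{B_2}$. There $g=\mu|dz|^2$ with $\mu>0$ smooth, and $\Delta=4\mu^{-1}\p\pb$. Fix a real function $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$. Set
\[
E(v):=\Delta v+he^v-(\rho-8\pi),\qquad v_0:=w+\ln\frac{\rho-8\pi}{\int_Mhe^w\dv},
\]
so that $E(v_0)=0$. In $B_2$ we have
\begin{equation}\label{local}
\frac{\mu}{8}E(v)=\p\pb\varphi+e^{2\varphi}-\omega,\qquad\textrm{where}\quad\varphi:=\frac12\Big(v+\ln\frac{\mu h}{8}\Big),
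\end{equation}
and $\omega:=\frac{\mu}{8}(\rho-8\pi)+\frac12\p\pb\ln(\mu h)$ is a fixed real function in $C^{0,\tau}(\overline{B_2})$.

Fix $p\in(1,2)$. In two dimensions, $W^{2,p}\subset C^0$ and $W^{1,p}\subset L^{2p}$. Therefore $W^{2,p}$ is an algebra on which composition with a smooth function is a smooth operation, and the products $W^{2,p}\times W^{1,p}\to W^{1,p}$ and $W^{1,p}\times W^{1,p}\to L^p$ are continuous. This justifies all uses of the product and chain rules below.

Given $f\in L^p(B_1)$, solve $\p\pb\psi=f$ in $B_1$ with $\psi=0$ on $\p B_1$. Extend $\psi$ to $B_2$ by a linear extension operator that is bounded on $W^{2,p}$ and on $W^{3,p}$, and put $Tf:=\p\psi$. Then
\begin{equation}\label{T}
T:W^{k,p}(B_1)\to W^{k+1,p}(B_2)\ \textrm{ is bounded for }k=0,1,\qquad\pb Tf=f\ \textrm{ in }B_1.
\end{equation}
Let $\mathcal{H}$ be the closed subspace of holomorphic functions in $W^{1,p}(B_1)$. By \eqref{T}, $\Pi f:=f-(T\pb f)|_{B_1}$ is a bounded projection of $W^{1,p}(B_1)$ onto $\mathcal{H}$.

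\section{Exact local solutions}\label{sec_local}
For a real function $\varphi\in W^{2,p}(B_1)$, complex functions $A\in W^{2,p}(B_1)$ and $\sigma\in W^{1,p}(B_1)$, and a constant $\e\in\C$, define
\begin{equation}\label{NP}
N:=|A|^2+|\e|^2e^{2\varphi},\qquad P:=\sigma A^2-\e\,\p A+2\e A\,\p\varphi.
\end{equation}

\begin{lemma}\label{identity}
Suppose that $\e\ne0$ and that, in $B_1$,
\begin{align}
\pb A&=\e e^{2\varphi}\bar\sigma,\label{eqA}\\
\pb\sigma&=-2\omega\,\frac{\e\bar A}{N},\label{eqsigma}\\
\p\pb\varphi+|\sigma|^2e^{2\varphi}&=\omega\,\frac{|A|^2-|\e|^2e^{2\varphi}}{N}.\label{eqphi}
\end{align}
Then $P$ is holomorphic, and
\begin{equation}\label{conclusion}
\p\pb(\varphi-\ln N)+|P|^2e^{2(\varphi-\ln N)}=\omega\quad\textrm{in }B_1.
\end{equation}
\end{lemma}

\begin{proof}
Put $X=\p A-A\,\p\varphi$ and $Y=\sigma A+\e\,\p\varphi$, so that $P=AY-\e X$. Using first \eqref{eqA} and then \eqref{eqsigma}--\eqref{eqphi}, we find
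\begin{equation}\label{XY}
\begin{aligned}
\pb Y&=A\,\pb\sigma+\e\big(\p\pb\varphi+|\sigma|^2e^{2\varphi}\big)=-\omega\e,\\
\pb X-e^{2\varphi}\bar\sigma Y&=\e e^{2\varphi}\,\overline{\pb\sigma}-A\big(\p\pb\varphi+|\sigma|^2e^{2\varphi}\big)=-\omega A.
\end{aligned}
\end{equation}
Hence
\[
\pb P=\e e^{2\varphi}\bar\sigma Y-\omega\e A-\e\big(e^{2\varphi}\bar\sigma Y-\omega A\big)=0.
\]
Next, let $\Phi=e^{-\varphi}N=e^{-\varphi}|A|^2+e^{\varphi}|\e|^2>0$. By \eqref{eqA},
\[
\p\Phi=e^{-\varphi}\bar AX+e^{\varphi}\bar\e Y.
\]
Since $\pb(e^{-\varphi}\bar A)=e^{-\varphi}\bar X$, it follows from \eqref{XY} that
\begin{align*}
\pb\p\Phi&=e^{-\varphi}|X|^2+e^{-\varphi}\bar A\big(e^{2\varphi}\bar\sigma Y-\omega A\big)+e^{\varphi}\bar\e\big(Y\pb\varphi-\omega\e\big)\\
&=e^{-\varphi}|X|^2+e^{\varphi}|Y|^2-\omega\Phi.
\end{align*}
Lagrange's identity for the vectors $(e^{-\varphi/2}A,e^{\varphi/2}\e)$ and $(e^{-\varphi/2}X,e^{\varphi/2}Y)$ now gives
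\[
\Phi\,\p\pb\Phi-|\p\Phi|^2=|AY-\e X|^2-\omega\Phi^2.
\]
Thus $\p\pb\ln\Phi=|P|^2\Phi^{-2}-\omega$, which is \eqref{conclusion}.
\end{proof}

\section{The regular system}\label{sec_system}
Our unknown is $U=(v,\sigma,\xi,\e)\in\mathbb{X}$, and we work with the real Banach spaces
\[
\mathbb{X}:=W^{2,p}(M;\R)\times W^{1,p}(B_1;\C)\times\C\times\C,\qquad
\mathbb{Y}:=L^p(M;\R)\times L^p(B_1;\C)\times\mathcal{H}.
\]
We identify $q_1,q_2$ with their coordinates, allow $q_1=q_2$, and put $Q_q:=(z-q_1)(z-q_2)$. Given $U$, define $\varphi$ by \eqref{local}, and set
\begin{equation}\label{defA}
\gamma:=T(e^{2\varphi}\bar\sigma),\qquad A:=z-\xi+\e\gamma\qquad\textrm{in }B_2.
\end{equation}
Then \eqref{eqA} holds automatically. Formula \eqref{NP} defines $N$ in $B_2$ and $P$ in $B_1$. Finally, let
\begin{equation}\label{defV}
V:=v+2\chi\ln\frac{|Q_q|}{N}\qquad\textrm{on }M.
\end{equation}
For $(U,q)$ near $(U_0,0)$, where $U_0:=(v_0,1,0,0)$, define $F(U,q)=(F_1,F_2,F_3)\in\mathbb{Y}$ by
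\begin{align*}
F_1&:=\begin{cases}
\displaystyle\frac8\mu\Big(\p\pb\varphi+|\sigma|^2e^{2\varphi}-\omega\,\frac{|A|^2-|\e|^2e^{2\varphi}}{N}\Big)&\textrm{in }B_1,\\[6pt]
E(V)&\textrm{in }M\setminus B_1,
\end{cases}\\
F_2&:=\pb\sigma+2\omega\,\frac{\e\bar A}{N},\\
F_3&:=\Pi P-Q_q.
\end{align*}
The function $N$ vanishes only if $\e=0$, and then only at $z=\xi$, so the quotients are defined almost everywhere. When $(\sigma,\xi,\e)=(1,0,0)$ and $q=0$, we have $A=z$, $N=|z|^2$, $P=Q_q=z^2$ and $V=v$. By \eqref{local},
\begin{equation}\label{slice}
F\big((v,1,0,0),0\big)=(E(v),0,0)\quad\textrm{for every }v.
\end{equation}
In particular $F(U_0,0)=0$.

\begin{lemma}\label{C1}
$F$ is of class $C^1$ in a neighborhood of $(U_0,0)$ in $\mathbb{X}\times\C^2$.
\end{lemma}

\begin{proof}
\textit{Step 1}. By section \ref{sec_pre}, the functions $\varphi,\gamma,A,N\in W^{2,p}(B_2)$, $P\in W^{1,p}(B_1)$ and $|\sigma|^2e^{2\varphi}\in L^p(B_1)$ depend smoothly on $U$. On $B_2\setminus B_1$, both $N$ and $|Q_q|$ are uniformly close to $|z|^2\ge1$. So $V\in W^{2,p}(M\setminus\overline{B_1})$ depends smoothly on $(U,q)$. Only the two quotients with denominator $N$ in $B_1$ remain.

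\medskip
\noindent\textit{Step 2}. Regard each quotient as a function of
\[
\Theta=(\xi,\e,\gamma,\varphi)\in\C\times\C\times C^0(\overline{B_1};\C)\times C^0(\overline{B_1};\R).
\]
It has the form $R(\Theta)(z)=f(z-\xi,\e,\gamma(z),\varphi(z))$, where $f(y,\e,\gamma,\varphi)$ is smooth for $(y,\e)\neq(0,0)$ and homogeneous of degree zero in $(y,\e)$. On bounded sets we therefore have $|f|\le C$ and $|Df|\le C/|y|$.

Let $K(\Theta)(z)$ be the gradient of $f(z-\xi,\e,\gamma,\varphi)$ with respect to $(\xi,\e,\gamma,\varphi)$, evaluated at $(\xi,\e,\gamma(z),\varphi(z))$. Then $|K(\Theta)(z)|\le C/|z-\xi|$, so $K$ is locally bounded in $L^r(B_1)$ for $p<r<2$. If $\Theta_j\to\Theta$, then $K(\Theta_j)\to K(\Theta)$ pointwise for $z\ne\xi$, and hence in $L^p(B_1)$ by Vitali's theorem. Thus $K$ is continuous with values in $L^p(B_1)$. For an increment $\dot\Theta$ and every $z$ outside the segment $[\xi,\xi+\dot\xi]$,
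\[
R(\Theta+\dot\Theta)-R(\Theta)=\int_0^1K(\Theta+\theta\dot\Theta)\cdot\dot\Theta\,\mathrm{d}\theta.
\]
By Minkowski's inequality and the continuity of $K$, the map $R$ is $C^1$ into $L^p(B_1)$, with derivative $\dot\Theta\mapsto K(\Theta)\cdot\dot\Theta$.
\end{proof}

\section{Invertibility of the linearized operator}\label{sec_invert}
\begin{lemma}\label{iso}
$D_UF(U_0,0):\mathbb{X}\to\mathbb{Y}$ is an isomorphism.
\end{lemma}

\begin{proof}
By \eqref{slice}, the derivative in the direction $\dot v$ is $(L\dot v,0,0)$, where $L=\Delta+he^{v_0}$. So the operator is block triangular, and it suffices to invert its two diagonal blocks.

\medskip
\noindent\textit{Step 1}. The operator $L:W^{2,p}(M)\to L^p(M)$ is Fredholm of index zero. If $L\phi=0$, integration gives $\int_Mhe^w\phi\dv=0$, and therefore $\phi-\int_M\phi\dv$ solves \eqref{nondeg}. By non-degeneracy $\phi$ is constant, and then $\phi=0$. Hence $L$ is invertible.

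\medskip
\noindent\textit{Step 2}. The other block is $(\dot\sigma,\dot\xi,\dot\e)\mapsto(\dot F_2,\Pi\dot P)$. Let $\varphi_0$ correspond to $v_0$, and put
\[
m:=T(e^{2\varphi_0})+\p\varphi_0\in W^{1,p}(B_1).
\]
Differentiating $F_2$ and $P$ at $U_0$ gives
\[
\dot F_2=\pb\dot\sigma+\frac{2\omega\dot\e}{z},\qquad\dot P=z^2\dot\sigma-2z\dot\xi+(2zm-1)\dot\e.
\]
By \eqref{local} and $E(v_0)=0$, we have $\pb m=\omega$. As $\omega$ is H\"older continuous, $m$ is $C^1$ near $0$. So $(m-m(0))/z$ is bounded near $0$ with gradient $O(1/|z|)$, and it belongs to $W^{1,p}(B_1)$ because $p<2$. We may thus replace the unknown $\dot\sigma$ by $s=\dot\sigma+2\dot\e\,(m-m(0))/z$. Then
\[
\dot F_2=\pb s,\qquad\dot P=z^2s+2\big(m(0)\dot\e-\dot\xi\big)z-\dot\e.
\]
Let $(f,k)\in L^p(B_1)\times\mathcal{H}$ be given. The equation $\dot F_2=f$ means that $s=Tf+s_0$ with $s_0\in\mathcal{H}$, and $\Pi\dot P=k$ then reads
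\[
z^2s_0+2\big(m(0)\dot\e-\dot\xi\big)z-\dot\e=k-\Pi(z^2Tf).
\]
Every element of $\mathcal{H}$ is uniquely of the form $z^2s_0+az+b$ with $s_0\in\mathcal{H}$ and $a,b\in\C$. So there is exactly one solution $(s_0,\dot\xi,\dot\e)$, and the second block is invertible.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec_proof}
\noindent\textit{Step 1}. By Lemmas \ref{C1} and \ref{iso} and the implicit function theorem, for every small $q\in\C^2$ the equation $F(U,q)=0$ has a solution $U=(v,\sigma,\xi,\e)$, and $U\to U_0$ in $\mathbb{X}$ as $q\to0$.

From now on let $q_1\ne q_2$. Then $\e\ne0$. Otherwise $F_2=0$ would make $\sigma$ holomorphic, and $F_3=0$ would give $Q_q=\sigma\,(z-\xi)^2$, although $Q_q$ has no double zero.

\medskip
\noindent\textit{Step 2}. The equations $F_1=F_2=0$ and \eqref{defA} give the hypotheses of Lemma \ref{identity}. So $P$ is holomorphic, and $P=\Pi P=Q_q$. In $B_1$ we have
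\[
\frac12\Big(V+\ln\frac{\mu h}{8}\Big)=\varphi-\ln N+\ln|P|,
\]
and $\ln|P|$ is harmonic away from $q_1,q_2$. By \eqref{local} and \eqref{conclusion}, $E(V)=0$ almost everywhere in $B_1$. The same holds in $M\setminus B_1$, since $F_1=0$.

The logarithmic singularities in $S_q:=G_q+2\chi\ln|Q_q|$ cancel, so $S_q$ is smooth on $M$ and depends smoothly on $q$. As $N$ is continuous and positive,
\begin{equation}\label{utilde}
\tilde u:=V+G_q=v-2\chi\ln N+S_q\in W^{2,p}(M).
\end{equation}
Since $\Delta G_q=8\pi$ away from $q_1,q_2$, we obtain
\begin{equation}\label{equtilde}
\Delta\tilde u+he^{\tilde u-G_q}=\rho\quad\textrm{a.e. on }M.
\end{equation}
The coefficient $he^{-G_q}$ lies in $C^{2,\tau}(M)$. Hence $\tilde u$ is a classical solution, and it is smooth if $h$ is. Integrating \eqref{equtilde} gives $\int_Mhe^{\tilde u-G_q}\dv=\rho$. Therefore
\[
u_q:=\tilde u-\int_M\tilde u\dv
\]
solves \eqref{main}, and its mass distribution is $he^{\tilde u-G_q}$.

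\medskip
\noindent\textit{Step 3}. Let $q\to0$. Then $v\to v_0$ uniformly, $\xi,\e\to0$, and $\gamma,\varphi$ stay uniformly bounded. Thus, in $B_2$, we have $N\to|z|^2$ uniformly and
\begin{equation}\label{Nbound}
C^{-1}\big(|z-\xi|^2+|\e|^2\big)\le N\le C\big(|z-\xi|^2+|\e|^2\big).
\end{equation}
In particular $\ln N$ is bounded in $L^2(B_2)$. Also $S_q\to8\pi G(\cdot,0)+4\chi\ln|z|$ uniformly. By \eqref{utilde},
\[
\tilde u\to v_0+8\pi G(\cdot,0)\quad\textrm{in }L^1(M)\textrm{ and in }C^0_{\mathrm{loc}}(M\setminus\{0\}).
\]
Interior $L^p$ and Schauder estimates for \eqref{equtilde} improve the latter to $C^2_{\mathrm{loc}}(M\setminus\{0\})$. Moreover $\int_M\tilde u\dv\to\int_Mv_0\dv=v_0-w$, which proves (i).

By \eqref{utilde} and \eqref{Nbound},
\[
u_q=-2\ln\big(|z-\xi|^2+|\e|^2\big)+O(1)\quad\textrm{in }B_1.
\]
So $u_q(\xi)=-4\ln|\e|+O(1)\to+\infty$, which proves (ii).

Finally, the densities $he^{\tilde u-G_q}\ge0$ have total mass $\rho$. Away from $0$ they converge locally uniformly to $he^{v_0}$, whose total mass is $\rho-8\pi$. The remaining mass $8\pi$ must go to $0$, and (iii) follows. \hfill$\square$

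\end{document}
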